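\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dR}{\mathrm{dR}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\begin{document}
\title{Non-vanishing of $p$-adic regulators of Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Ross's element in $K_2$ of the Fermat curve of degree $N$ has
non-zero $p$-adic regulator for a positive proportion of the primes $p$, for
every sufficiently large $N$. The proportion tends to $1$ as $N$ grows. We prove
the same for the cyclic quotients of the Fermat curve.
\end{abstract}

\maketitle

\section{Introduction}
Let $N\ge3$ be an integer and let $F_N$ be the projective curve with equation
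$x^N+y^N=1$. The tame symbols of
$$\xi=\{1-x,1-y\}$$
are roots of unity, so $\xi$ defines an element of $K_2(F_N)\otimes\Q$. It is
called the {\it Ross symbol}. For every prime $p>N$ it has a $p$-adic, or
syntomic, regulator
$$\reg_p(\xi)\in H^1_{\dR}(F_N/\Q_p)=\bigoplus_{i,j}H^{(i,j)},$$
see \cite{CdS,Besser}. A formula for it is recalled in Section \ref{regulators}.
The sum runs over all $i,j\in\Z/N\Z$ with $i,j,i+j\ne0$, and $H^{(i,j)}$ is the
line on which $\mu_N\times\mu_N$ acts as it does on $x^iy^j$.

When $ab(a+b)$ is prime to $N$ we also consider the curve
$$C_{a,b}:\ v^N=t^a(1-t)^b,$$
which is a quotient of $F_N$ via $t=x^N$, $v=x^ay^b$. Its cohomology is the sum of
the lines $H^{(ha,hb)}$ with $h\ne0$. For prime $N$ the Jacobian of $F_N$ is
isogenous to a product of Jacobians of such curves. Our main result is as follows.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $c$ such that for all $N\ge3$
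the following holds.
\begin{enumerate}
\item[(i)] The primes $p$ with $\reg_p(\xi)=0$ have upper density at most
$$c\,N^{-1/6}(\log N)^{1/3}.$$
\item[(ii)] Let $ab(a+b)$ be prime to $N$. The primes $p$ for which
$\reg_p(\xi)$ projects to zero in $H^1_{\dR}(C_{a,b}/\Q_p)$ have upper density at most
$$c\,N^{-1/12}(\log N)^{1/3}.$$
\end{enumerate}
In particular, for every sufficiently large $N$ we have $\reg_p(\xi)\ne0$ for
infinitely many $p$.
\end{theorem}

Over the real numbers the corresponding problem has been solved. Ross \cite{Ross}
showed that the Beilinson regulator of $\xi$ is non-zero. Otsubo \cite{Otsubo}
wrote its components as hypergeometric values and showed that none of them
vanishes. For $K_4$ we refer to Brunault, Lilienfeldt and Nemoto \cite{BLN}.

Much less is known $p$-adically. For $p\equiv1\pmod N$ Asakura \cite{Asakura}
expressed the holomorphic components of $\reg_p(\xi)$ as values at $1$ of his
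$p$-adic hypergeometric functions of logarithmic type, and he raised the problem
of their non-vanishing. His congruences allow one to verify this for a given pair
$N,p$ by computation. Nemoto \cite{Nemoto} has studied the syntomic regulator of
Hesse cubics in the same spirit. We know of no published proof, for any value of
$N$, that $\reg_p(\xi)\ne0$ for infinitely many $p$.

One expects that $\reg_p(\xi)$ never vanishes, and Theorem \ref{main} falls short
of this in two respects. It gives nothing for small $N$. It also leaves a set of
primes of small density undecided, and we cannot exclude that this set contains
the primes $p\equiv1\pmod N$.

We derive Theorem \ref{main} from a statement on truncations of the Taylor series
of $-\log(1-x-y)$ at $x=y=1$. For integers $A,B\ge0$ put
$$S(A,B)=\sum_{\substack{0\le m\le A,\ 0\le n\le B\\ (m,n)\ne(0,0)}}
\frac{(m+n-1)!}{m!\,n!}.$$
For a prime $p>N$ and positive integers $i,j$ with $i+j<N$ put
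$$S_p(i,j)=S\bigl(\lfloor ip/N\rfloor,\lfloor jp/N\rfloor\bigr).$$
This is a $p$-adic integer. In Proposition \ref{link} we show, for large $p$, that
the component of $\reg_p(\xi)$ in $H^{(pi,pj)}$ can only vanish if
$S_p(i,j)\equiv0\pmod p$.

\begin{theorem}\label{sums}
Let $a,b$ be integers with $ab(a+b)\ne0$ and put $H=\max(|a|,|b|)$. For a prime
$p>N$ let $z(p)$ be the number of $h\in\Z/N\Z$ such that the least non-negative
residues $i,j$ of $ha,hb$ satisfy
$$i>0,\qquad j>0,\qquad i+j<N,\qquad S_p(i,j)\equiv0\pmod p.$$
Then
$$\limsup_{M\to\infty}\frac1{\pi(M)}\sum_{N<p\le M}\frac{z(p)}{N}
\ll\left(\frac{H\log^2N}{N}\right)^{1/6}.$$
\end{theorem}

Throughout, the constants implied by $\ll$ are absolute and effective. Note that
Theorem \ref{sums} gives more than we need. For most primes, nearly all of the
components which are detected by the sums $S_p(i,j)$ are non-zero.

For harmonic sums, non-vanishing modulo infinitely many primes was proved only
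very recently. Matsusaka \cite{Matsusaka} showed that one of the finite zeta values
of weight $3$ and $5$ is non-zero. Bachmann \cite{Bachmann} showed that there are
infinitely many non-Wolstenholme and non-Wieferich primes, and Nishibuchi
\cite{Nishibuchi} did the same for non-Wall--Sun--Sun primes. We share their
general strategy, which is to turn the supposed vanishing into divisibility of a
small integer.

Our starting point is that $S(A,B)$ satisfies contiguity relations, which also
make sense when $A,B$ lie in $\frac1N\Z$. If many of the $S_p(i,j)$ vanish, their
solutions on the various cosets of $\Z^2$ fit together into a single sequence of
rational numbers which is partly periodic modulo $p$. When $N$ is large this
sequence grows too slowly for that to be possible. The last step adapts ideas of
Hall \cite{Hall}, Ruzsa \cite{Ruzsa} and Perelli and Zannier \cite{PZ} on
congruence preserving sequences.

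\section{Proofs}
We begin with the contiguity relations. They are
\begin{equation}\label{system}
\begin{aligned}
U(X+1,Y)&=\frac{X+Y}{X}\,U(X,Y),&\quad V(X+1,Y)&=V(X,Y)+\frac{U(X,Y)}{X^2},\\
U(X,Y+1)&=\frac{X+Y}{Y}\,U(X,Y),&\quad V(X,Y+1)&=V(X,Y)+\frac{U(X,Y)}{Y^2}.
\end{aligned}
\end{equation}
The Pochhammer symbol $(\theta)_m$ is defined for all $m\in\Z$ by $(\theta)_0=1$
and $(\theta)_{m+1}=(\theta+m)(\theta)_m$.

\begin{lemma}\label{contiguity}
On pairs of positive integers the system \eqref{system} has the solution
$$U_0(X,Y)=\frac{(X+Y-1)!}{(X-1)!\,(Y-1)!},\qquad V_0(X,Y)=S(X-1,Y-1).$$
Let $\alpha,\beta$ lie in a field of characteristic $0$ and suppose that
$\alpha,\beta,\alpha+\beta\notin\Z$. Then \eqref{system} has a unique solution on
$(\alpha,\beta)+\Z^2$ with prescribed values at one point.
\end{lemma}

\begin{proof}
The relations for $U_0$ are clear. Further,
$$V_0(X+1,Y)-V_0(X,Y)=\frac1X\sum_{n=0}^{Y-1}\binom{X+n-1}{n}
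=\frac1X\binom{X+Y-1}{X}=\frac{U_0(X,Y)}{X^2},$$
and $V_0$ is symmetric. On $(\alpha,\beta)+\Z^2$ all steps in \eqref{system} are
invertible. Both routes from $(X,Y)$ to $(X+1,Y+1)$ multiply $U$ by
$(X+Y)(X+Y+1)/XY$ and add $(X^2+XY+Y^2)U/X^2Y^2$ to $V$. So the system is
compatible.
\end{proof}

Let $X,Y$ be rational numbers with $X,Y,X+Y\notin\Z$. Take the solution of
\eqref{system} which has $U=1$ and $V=0$ at the pair of fractional parts
$(\{X\},\{Y\})$, and define
$$R(X,Y)=V(X,Y)/U(X,Y)\in\Q.$$
This number does not depend on any prime.

\begin{lemma}\label{congruence}
Suppose that $S_p(i,j)\equiv0\pmod p$. Let $T\ge1$ satisfy
$$2T<\frac pN\min(i,j,N-i-j).$$
Let $|X|,|Y|\le T$ and suppose that $X'=X+ip/N$ and $Y'=Y+jp/N$ are integers. Then
$X',Y'$ are the least positive residues of $X,Y$ modulo $p$, the number $R(X,Y)$ is
a $p$-adic integer, and
$$R(X,Y)\equiv V_0(X',Y')/U_0(X',Y')\pmod p.$$
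\end{lemma}

\begin{proof}
Translation by $(ip/N,jp/N)$ does not change residues modulo $p$. It maps the
points of $(X,Y)+\Z^2$ in the square $[-T,T]^2$ to pairs of positive integers with
sum less than $p$. At such a pair both coordinates, their sum and $U_0$ are
$p$-adic units. So in the square the quotient $R$ and the translate of $V_0/U_0$
satisfy the same recurrences modulo $p$, and these are invertible over $\Z_p$.

It remains to compare the two at one point. The point $(\{X\},\{Y\})$, where $R=0$,
is mapped to $(\lfloor ip/N\rfloor+1,\lfloor jp/N\rfloor+1)$, where
$V_0=S_p(i,j)\equiv0\pmod p$.
\end{proof}

For $q\in\Q$ let $\hgt(q)=\sum_v\log^+|q|_v$ be the logarithm of the maximum of the
absolute values of its numerator and denominator.

\begin{lemma}\label{height}
Let $T$ be sufficiently large in terms of $N$. Let $X,Y\in\frac1N\Z$ with
$X,Y,X+Y\notin\Z$ and $|X|,|Y|\le T$. Then $\hgt(R(X,Y))\ll T\log N$.
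\end{lemma}

\begin{proof}
Put $\alpha=\{X\}$ and $\beta=\{Y\}$. Then
$$U(\alpha+m,\beta+n)=\frac{(\alpha+\beta)_{m+n}}{(\alpha)_m(\beta)_n}.$$
By \eqref{system} the number $R(X,Y)$ is a sum of at most $2T+2$ terms
$\pm U'/(UZ^2)$. Here $U,U'$ are values of $U$ at points of the square $[-T,T]^2$
and $Z$ is a coordinate of such a point. So it is enough to bound
$\bigl|\log|U|_v\bigr|$ and $\bigl|\log|Z|_v\bigr|$, uniformly on the square, by
quantities whose sum over all places $v$ is $\ll T\log N$.

Put $L=\lceil2T\rceil+2$ and let $\theta$ denote any of
$\alpha,\beta,\alpha+\beta$. For a prime $\ell$ let $\ell^{e_\ell}$ be the highest
power of $\ell$ that divides one of the non-zero integers $N(\theta+m)$ with
$|m|\le L$.

Suppose that $\ell\nmid N$. Of $k$ consecutive numbers $\theta+m$, either
$\lfloor k/\ell^e\rfloor$ or $\lceil k/\ell^e\rceil$ are divisible by $\ell^e$. So
for $|m|\le L$ the valuation $v_\ell((\theta)_m)$ differs by at most $e_\ell$ from
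$m\sum_{e=1}^{e_\ell}\ell^{-e}$. These main terms cancel in $U$, and we get
$|v_\ell(U)|\le3e_\ell$. Clearly $|v_\ell(Z)|\le e_\ell$. We claim that
\begin{equation}\label{lcm}
\sum_{\ell\nmid N}e_\ell\log\ell\ll T\log N.
\end{equation}
Put $k=2L+1$. By Chebyshev's estimate the prime powers $\ell^e\le k$ contribute
$\ll k$. Now fix $\theta$ and let $\Pi$ be the product of the $k$ integers
$N(\theta+m)$, so that $\log|\Pi|\le k\log(Nk)$. The difference
$v_\ell(\Pi)-v_\ell(k!)$ is at least the number of powers $\ell^e>k$ which divide
one of the factors. Since
$$\sum_{\ell\nmid N}v_\ell(k!)\log\ell\ge k\log k-k-k\log N,$$
these powers contribute at most $k+2k\log N$. This proves \eqref{lcm}.

Suppose that $\ell\mid N$. If $\theta\notin\Z_\ell$, every $\theta+m$ has valuation
between $-v_\ell(N)$ and $0$. If $\theta\in\Z_\ell$, then
$|v_\ell((\theta)_m)|\le|m|+e_\ell$. As $\ell^{e_\ell}\le Nk$, the primes
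$\ell\mid N$ together contribute $\ll T\log N$ for large $T$.

At the real place we have $1/N\le|Z|\le T$. Up to a factor $T^{O_N(1)}$ the number
$|(\theta)_m|$ equals $m!$ if $m\ge0$ and $1/|m|!$ if $m<0$. Up to such a factor
$|U|$ is therefore a binomial coefficient with upper entry at most $L$, or the
inverse of one. Hence $\bigl|\log|U|\bigr|\ll T$.
\end{proof}

From now on we fix integers $a,b$ with $ab(a+b)\ne0$. We call $s\in\Q$
{\it admissible} if none of $as,bs,(a+b)s$ is an integer, and we then put
$r(s)=R(as,bs)$. Composing the steps of \eqref{system} along a path from $(as,bs)$ to
$(as+a,bs+b)$, we find rational functions $\lambda\ne0$ and $\mu$, with no poles at
admissible points, such that
\begin{equation}\label{line}
r(s+1)=\lambda(s)r(s)+\mu(s).
\end{equation}
The quotient $V/U$ of any solution of \eqref{system} with $U\ne0$ satisfies the
same relation.

\begin{lemma}\label{norational}
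There is no $w\in\Q(s)$ with $w(s+1)=\lambda(s)w(s)+\mu(s)$.
\end{lemma}

\begin{proof}
Suppose that $w$ exists. Let $\eta$ be a variable. We solve \eqref{system} over
$\Q(\eta)$ on $(a\eta,b\eta)+\Z^2$ and write $U_{m,n},V_{m,n}$ for the values at
$(m+a\eta,n+b\eta)$. We choose the solution with $U_{1,1}=1$ and
$V_{0,0}=w(\eta)U_{0,0}$. Then $V_{al,bl}=w(\eta+l)U_{al,bl}$ for all $l\in\Z$, and
$$U_{m,n}=\frac{(2+(a+b)\eta)_{m+n-2}}{(1+a\eta)_{m-1}(1+b\eta)_{n-1}}.$$
At $\eta=0$ the numerator has at most a simple pole, and only when $m+n\le0$. In
that case $m\le0$ or $n\le0$, and the denominator has a pole too. So every
$U_{m,n}$ is regular at $\eta=0$, and so is $V_{al,bl}$ when $|l|$ is large.

By \eqref{system} the difference $V_{m+1,n}-V_{m,n}$ is regular at $\eta=0$ unless
$m=0$, and $V_{m,n+1}-V_{m,n}$ is regular unless $n=0$. Hence the polar part of
$V_{m,n}$ depends only on which of $m,n$ are positive. Letting $l\to\pm\infty$ we
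see that $V_{1,1}-V_{0,0}$ is regular if $ab>0$, and that $V_{1,0}-V_{0,1}$ is
regular if $ab<0$. On the other hand, the residues at $\eta=0$ of
$$V_{1,1}-V_{0,1},\qquad V_{1,1}-V_{1,0},\qquad V_{0,1}-V_{0,0}$$
are $1/a$, $1/b$ and $a/(b(a+b))$ respectively. So the two differences have residues
$$\frac{a^2+ab+b^2}{ab(a+b)}\qquad\hbox{and}\qquad\frac1a-\frac1b.$$
The first is never zero and the second is non-zero when $ab<0$. This is a
contradiction.
\end{proof}

We deduce a zero estimate.

\begin{lemma}\label{zeros}
Let $P\in\Q[s,W]$ be non-zero, of degree less than $D$ in $s$ and less than $d$ in
$W$. The number of admissible $s$ such that
$$P(s+l,r(s+l))=0\qquad\hbox{for }l=0,1,\ldots,d-1$$
is at most $2dD+c_1$, where $c_1$ depends only on $a,b,d$.
\end{lemma}

\begin{proof}
We may assume that $P$ has positive degree in $W$. Let $\tau$ be the automorphism
of the ring $\Q(s)[W]$ given by $s\mapsto s+1$ and $W\mapsto\lambda W+\mu$. It
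preserves the degree in $W$. The polynomials of degree less than $d$ form a space of
dimension $d$ over $\Q(s)$, so the span of $P,\tau P,\ldots,\tau^{d-1}P$ is stable
under $\tau$. Let $G$ be the monic greatest common divisor of these polynomials and
$e$ its degree. Then $G$ divides $\tau G$, and thus $\tau G=\lambda^eG$.

Suppose that $e>0$ and write $G=W^e-ew(s)W^{e-1}+\cdots$. Comparison of the
coefficients of $W^{e-1}$ gives $w(s+1)=\lambda w+\mu$, against Lemma
\ref{norational}. So $G=1$, and some $\Q$-linear combination $Q$ of the $\tau^lP$
with $l<d$ is prime to $P$.

There is a non-zero polynomial $\Delta(s)$, depending only on $a,b,d$, such that
$\Delta Q$ lies in $\Q[s,W]$. Its degree in $s$ is at most $D+O_{a,b,d}(1)$. The
resultant of $P$ and $\Delta Q$ with respect to $W$ is then a non-zero polynomial
of degree at most $2dD+O_{a,b,d}(1)$. By \eqref{line} we have
$(\tau^lP)(s,r(s))=P(s+l,r(s+l))$. So every $s$ that we are counting is a zero of
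this resultant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Let $\kappa$ be a large absolute constant and let $0<\epsilon<1$ satisfy
\begin{equation}\label{epsilon}
\epsilon^6\ge\kappa H(\log N)^2/N.
\end{equation}
We shall prove that for all sufficiently large integers $M$
\begin{equation}\label{dyadic}
\sum_{M/2<p\le M}z(p)\log p<\epsilon NM.
\end{equation}
Summation over dyadic intervals and the prime number theorem then show that the
upper limit in the theorem is at most $2\epsilon$. If there is no $\epsilon<1$ with
\eqref{epsilon}, the theorem is trivial.

Suppose that \eqref{dyadic} fails for some $M$ which is large in terms of
$N,a,b,\epsilon$. Below $p$ runs over the primes in $(M/2,M]$, so that
$\sum_p\log p\le M$. We put
$$C=\left\lceil\frac{200}{\epsilon^2}\right\rceil,\quad
d=\left\lceil\frac{\sqrt\kappa\,\log N}{\epsilon^2}\right\rceil,\quad
D=\left\lceil\frac{3M}{d}\right\rceil,\quad K=CM,\quad T=\frac{2HK}{N}.$$
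For large $\kappa$ these definitions and \eqref{epsilon} give
$$Cd\le N,\qquad 24HC\le\epsilon N/4,\qquad D\le M/2.$$

{\it Step 1: congruences.} From the classes $h$ counted by $z(p)$ we discard those
with $\min(i,j,N-i-j)\le8HC$. The residue of $ha$ is a multiple of $\gcd(a,N)$ and
takes each value $\gcd(a,N)$ times. So at most $8HC$ classes have $0<i\le8HC$. The
same holds for $j$, and for $N-i-j$, which is the residue of $-h(a+b)$. Hence at
least $z(p)-\epsilon N/4$ classes remain.

Let $G_p$ be the set of integers $1\le k\le K$ with $k\equiv-hp\pmod N$ for one of
the remaining $h$. Since \eqref{dyadic} fails,
\begin{equation}\label{many}
\sum_p|G_p|\log p\ge\tfrac34\epsilon NM\left(\frac KN-1\right)\ge\tfrac12\epsilon KM.
\end{equation}
Let $k\in G_p$ and $0\le l<d$. Then $s=k/N+l$ is admissible. We have
$|as|,|bs|\le T$ and $2T<8HCp/N$, so Lemma \ref{congruence} applies to $(as,bs)$. It
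shows that $r(s)$ is a $p$-adic integer, whose residue depends only on $s$ modulo
$p$. Thus for $k,k'\in G_p$ with $k\equiv k'\pmod p$ we have
\begin{equation}\label{periodic}
r(k/N+l)\equiv r(k'/N+l)\pmod p,\qquad 0\le l<d.
\end{equation}

{\it Step 2: choice of an interval.} There are at least $|G_p|^2/p$ pairs
$(k,k')\in G_p^2$ with $k\equiv k'\pmod p$. Give each of them the weight $\log p$.
By \eqref{many} and the Cauchy--Schwarz inequality the total weight, over all $p$,
is at least $\epsilon^2K^2/4$. Divide $\{1,\ldots,K\}$ into $C$ intervals of $M$
consecutive integers. For one of them, say $I$, the pairs with $k'\in I$ have total
weight at least $\epsilon^2KM/4$.

For $1\le k\le K$ let $\Pi_k$ be the product of those $p$ for which $k\in G_p$ and
$k$ is congruent modulo $p$ to an element of $I\cap G_p$. A class modulo $p$ meets
$I$ at most twice, so $\sum_k\log\Pi_k\ge\epsilon^2KM/8$. Also $\log\Pi_k\le M$. It
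follows that
\begin{equation}\label{large}
\log\Pi_k\ge\epsilon^2M/16
\end{equation}
for at least $\epsilon^2K/16\ge12M$ values of $k$.

{\it Step 3: an auxiliary polynomial.} We look for integers $c_{u,v}$, not all zero,
such that
$$P(s,W)=\sum_{u=0}^{D-1}\sum_{v=0}^{d-1}c_{u,v}\binom{Ns}{u}W^v$$
vanishes at $(s,r(s))$ for all admissible $s=k/N$ with $k\in I+\{0,1,\ldots,dN\}$.
These are at most $3M/2$ linear equations in at least $3M$ unknowns.

For admissible $k/N$ with $1\le k\le2K$ let $q_k$ be the denominator of $r(k/N)$ and
put
$$E_k=q_k^d\,P(k/N,r(k/N)).$$
This is a linear form in the $c_{u,v}$ with integer coefficients. They are at most
$\binom{2K}{D}\exp(d\hgt(r(k/N)))$ in absolute value. We have
$$\log\binom{2K}{D}\le D\log(2Cd)\ll\frac{M\log N}{d}\ll\frac{\epsilon^2M}{\sqrt\kappa},$$
and by Lemma \ref{height} and \eqref{epsilon},
$$d\hgt(r(k/N))\ll dT\log N\ll\frac{\sqrt\kappa\,H(\log N)^2}{\epsilon^4N}\,M
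\le\frac{\epsilon^2M}{\sqrt\kappa}.$$
Siegel's lemma now gives a non-zero solution with
$\log\max|c_{u,v}|\ll\epsilon^2M/\sqrt\kappa$. We fix $\kappa$ so large that these
estimates imply
\begin{equation}\label{small}
|E_k|<\exp(\epsilon^2M/16)
\end{equation}
for all admissible $k/N$ with $1\le k\le2K$.

{\it Step 4: extrapolation.} Let $k$ satisfy \eqref{large} and let $0\le l<d$. For
a prime $p$ dividing $\Pi_k$ choose $k'\in I\cap G_p$ with $k'\equiv k\pmod p$. The
coefficients of $P$ are $p$-adic integers because $D<p$. By \eqref{periodic} and
the construction of $P$,
$$P(k/N+l,r(k/N+l))\equiv P(k'/N+l,r(k'/N+l))=0\pmod p.$$
So $\Pi_k$ divides the integer $E_{k+lN}$, and by \eqref{small} this integer is
zero. We have found $12M$ values $s=k/N$ as in Lemma \ref{zeros}. But that lemma
allows at most $2dD+c_1\le6M+2d+c_1$ of them. For large $M$ this is a
contradiction, and \eqref{dyadic} follows.
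\end{proof}

\section{The role of the degree}
We add some informal comments, which are not used in the proofs. Hall
\cite{Hall} and Ruzsa \cite{Ruzsa} showed that a sequence of integers which is
periodic modulo $m$ with period $m$, for every $m$, is a polynomial as soon as it is
$O(\theta^k)$ for some $\theta<e-1$. Our sequence $r(k/N)$ is periodic only modulo
the exceptional primes, and only on the sets $G_p$. To make up for this, its rate
of growth has to be very small.

This is where $N$ enters. One step in the recurrence \eqref{line} adds about
$H\log N$ to the height, but it increases the index $k$ by $N$. So the rate of
growth is of order $H(\log N)/N$. On each coset of $\Z$ in $\frac1N\Z$ we were free
to start the recurrence with the value $0$. The vanishing of the $S_p(i,j)$ is
precisely what makes these independent choices agree modulo $p$. The curve
$C_{a,b}$ depends only on the subgroup of $(\Z/N\Z)^2$ generated by $(a,b)$, and
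this subgroup always contains a non-zero vector with $H\le\sqrt N$. That is why the
result is uniform in $a,b$.

The poles $1/X^2$ and $1/Y^2$ in \eqref{system} are needed too. By Lemma
\ref{norational} they prevent the sums from telescoping. For a telescoping sum the
sequence could be given by a rational function of $k$, and then its periodicity
would be no contradiction.

\section{Regulators}\label{regulators}
It remains to connect the sums $S_p(i,j)$ with $\reg_p(\xi)$. Let $p>N$ and put
$t=x^N$. Let
$$\mathcal B=\Z_p[t,1/t(1-t)],\qquad \mathcal A=\Z_p[x,y,1/xy]/(x^N+y^N-1),$$
and denote weak completions by a dagger. The ring $\mathcal A$ is graded by
$(\Z/N\Z)^2$, and its part of degree $(i,j)$ is $x^iy^j\mathcal B$. Both $f=1-x$ and
$g=1-y$ are units of $\mathcal A$. Let $\phi$ be the lift of Frobenius to
$\mathcal A^\dagger$ with
$$\phi(x)=x^p,\qquad\phi(y)=y^p\left(\frac{1-t^p}{(1-t)^p}\right)^{1/N}.$$
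For a unit $u$ put $\delta(u)=p^{-1}\log(u^p/\phi(u))$.

The restriction map from $H^1_{\dR}(F_N/\Q_p)$ to the Monsky--Washnitzer cohomology
$\Omega^1_{\mathcal A^\dagger}[1/p]/d\mathcal A^\dagger[1/p]$ is injective and
respects the grading. We use the standard formula for the syntomic regulator of a
symbol, see Kato \cite{Kato} and Besser \cite{Besser}. It says that, up to sign,
$\reg_p(\xi)$ restricts to the class of
\begin{equation}\label{rho}
\rho=\delta(f)\,\frac1p\,\frac{d\phi(g)}{\phi(g)}-\delta(g)\,\frac{df}{f}.
\end{equation}
Another customary normalization differs from this one by the operator
$1-\phi/p^2$. This operator is invertible and commutes with the projection to the
cohomology of $C_{a,b}$. So the choice does not affect Theorem \ref{main}.

\begin{proposition}\label{link}
Let $p$ be sufficiently large in terms of $N$, and let $i,j$ be positive integers
with $i+j<N$. If the component of $\reg_p(\xi)$ in $H^{(pi,pj)}$ is zero, then
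$S_p(i,j)\equiv0\pmod p$.
\end{proposition}

Write the part of $\rho$ of degree $(pi,pj)$ as
$$x^{pi}y^{pj}\,\Phi\,\omega,\qquad\omega=\frac{dt}{t(1-t)},\qquad\Phi\in\mathcal B^\dagger.$$
We first apply the Cartier operator $\mathcal C$ to the reduction of $\Phi\omega$
modulo $p$.

\begin{lemma}\label{cartier}
We have $\mathcal C(\Phi\omega)\equiv N^{-2}S_p(i,j)\,\omega\pmod p$.
\end{lemma}

\begin{proof}
Let $L(z)=\sum_{m=1}^{p-1}z^m/m$. Then $pL(z)\equiv1-z^p-(1-z)^p\pmod{p^2}$. In
the rest of the proof we work modulo $p$. We get $L(z)=L(1-z)$ and
$$\delta(f)=-\frac{L(x)}{(1-x)^p},\qquad\delta(y)=-\frac{L(t)}{N(1-t)^p},\qquad
\delta(g)=-\frac{L(y)+y^p\delta(y)}{(1-y)^p}.$$
Furthermore
\begin{equation}\label{dlog}
\frac1p\,\frac{d\phi(g)}{\phi(g)}=\frac{\phi(y)}{\phi(g)}\,\frac{t^p}{\phi(y)^N}\,\frac{dx}{x},
\end{equation}
which holds in $\mathcal A^\dagger$ itself. So the first term of \eqref{rho} is a
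$p$-th power times $L(x)dx/x$. It is exact, as is each of its graded parts, and it
is killed by $\mathcal C$.

The second term is $\delta(g)dx/(1-x)$. Put $A=\lfloor ip/N\rfloor$ and
$B=\lfloor jp/N\rfloor$. From $dx/(1-x)=(x+\cdots+x^N)\omega/N$ we see that the
part of $dx/(1-x)$ of degree $(pi,0)$ is $x^{pi}t^{-A}\omega/N$. Next,
$(1-y)^{-p}=t^{-p}\sum_{e=0}^{N-1}y^{pe}$, and so
$$\delta(g)=t^{-p}\Biggl(-\sum_{\substack{0<m<Np\\ p\nmid m}}\frac{y^m}{m}
+\frac{L(1-t)}{N(1-t)^p}\sum_{e=1}^{N}y^{pe}\Biggr).$$
The terms of degree $(0,pj)$ are those with $m=pj+Nl$ and with $e=j$. Their sum is
$$\frac{y^{pj}}{Nt^p}\Biggl(\sum_{l=1-p}^{-1}\frac{(1-t)^l}{l}
-\sum_{\substack{l=-B\\ l\ne0}}^{p-1-B}\frac{(1-t)^l}{l}\Biggr)
=\frac{y^{pj}}{N(1-t)^p}\sum_{l=1}^{p-1-B}\frac{(1-t)^l}{l}.$$
Therefore
$$\mathcal C(\Phi\omega)=\frac1{N^2(1-t)}\,
\mathcal C\left(t^{-A}\sum_{l=1}^{p-1-B}\frac{(1-t)^{l-1}}{l}\,\frac{dt}{t}\right).$$
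In the last Laurent polynomial all exponents lie strictly between $-p$ and $p$. So
only its constant term survives, and $\mathcal C(\Phi\omega)=N^{-2}\gamma_A\omega$,
where
$$\gamma_n=(-1)^n\sum_{l=1}^{p-1-B}\frac1l\binom{l-1}{n}.$$
We have $\gamma_0=\sum_{l=1}^{B}1/l=S(0,B)$. For $1\le n\le A$ we find
$$\gamma_n-\gamma_{n-1}=(-1)^n\sum_{l=1}^{p-1-B}\frac1l\binom ln
=\frac{(-1)^n}{n}\binom{p-1-B}{n}=\frac1n\binom{n+B}{n}.$$
By Lemma \ref{contiguity} this is $S(n,B)-S(n-1,B)$. Hence $\gamma_A=S(A,B)$.
\end{proof}

A primitive of an integral form may have denominators, so Lemma \ref{cartier} does
not yet prove the proposition. We pass to cohomology by means of a formal beta
integral.

\begin{proof}[Proof of Proposition \ref{link}]
Put $\alpha=i/N$ and $\beta=j/N$. For $\nu\in\{1,p\}$ define a linear form $J_\nu$
on $\mathcal B[1/p]$ by
$$J_\nu\bigl(t^m(1-t)^n\bigr)=\frac{(\nu\alpha)_m(\nu\beta)_n}{(\nu\alpha+\nu\beta)_{m+n}},
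\qquad m,n\in\Z.$$
This is compatible with the relation $t+(1-t)=1$, and so it is well defined. The
differential of $x^{\nu i}y^{\nu j}t^m(1-t)^n$ is $x^{\nu i}y^{\nu j}\omega$ times
$$(\nu\alpha+m)t^m(1-t)^{n+1}-(\nu\beta+n)t^{m+1}(1-t)^n,$$
and $J_\nu$ vanishes on this element.

Let $u$ be $t$ or $1-t$. Then $J_1(u^m)$ is a quotient of two Pochhammer symbols of
the same length. For each $e$ the numbers of factors divisible by $p^e$ in its
numerator and denominator differ by at most one, and there are no such factors if
$p^e>N(|m|+1)$. Hence
\begin{equation}\label{valuation}
v_p(J_1(u^m))\ge-\lfloor\log_p(N(|m|+1))\rfloor.
\end{equation}
In the product for $J_p(t^m)$ the factor $(p\alpha+l)/(p\alpha+p\beta+l)$ is $1$
modulo $p$ unless $p\mid l$. The same goes for $1-t$. It follows that
\begin{equation}\label{frobenius}
J_p(u^m)\in J_1(u^{\lceil m/p\rceil})(1+p\Z_p).
\end{equation}
The elements $t^m$ with $m\in\Z$ and $(1-t)^m$ with $m<0$ form a basis of
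$\mathcal B$. An element of $\mathcal B^\dagger$ is a series in this basis in which
the valuations of the coefficients grow at least linearly in $|m|$. By
\eqref{valuation} and \eqref{frobenius} we can apply $J_p$ to such a series term by
term. So $J_p$ extends to $\mathcal B^\dagger[1/p]$, and $J_p(\Phi)=0$ if
$x^{pi}y^{pj}\Phi\omega$ is exact. It is therefore enough to prove that
\begin{equation}\label{goal}
J_p(\Phi)\equiv N^{-2}S_p(i,j)\pmod p.
\end{equation}

We need a bound for the poles of $\Phi$. Say that an element of $\mathcal A$ has
size at most $\sigma$ if it is a $\Z_p$-linear combination of monomials $x^my^n$
with $|m|+|n|\le\sigma$. Below $c_2,c_3,c_4$ are integers which depend only on $N$.
The elements $1/f$ and $1/g$ have size at most $2N$. By the binomial theorem
$\phi(y)/y^p$, $\phi(f)/f^p$ and $\phi(g)/g^p$ are of the form
$1+\sum_{k\ge1}p^kE_k$, where $E_k$ has size at most $c_2pk$. Series of this form
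make up a group under multiplication. Since $v_p(n)\le(n-1)/2$, the logarithm of
such a series, divided by $p$, is of the form $\sum_{k\ge0}p^kE'_k$ with $E'_k$ of
size at most $c_2p(2k+1)$.

By \eqref{rho} and \eqref{dlog} we now get $\rho=\sum_{k\ge0}p^kE''_k\,\omega$ with
$E''_k$ of size at most $c_3p(k+1)$. We take the part of degree $(pi,pj)$ and expand
it in partial fractions. This gives
$$\Phi=\sum_{k\ge0}p^k\Phi_k,$$
where $\Phi_k$ is a $\Z_p$-linear combination of basis elements $u^m$ with
$|m|\le c_4p(k+1)$.

Let $p$ be large. By \eqref{valuation} and \eqref{frobenius} we have
$J_p(p^k\Phi_k)\in p\Z_p$ for all $k\ge1$. Moreover $J_1$ takes values in $\Z_p$ on
the span of the basis elements with $|m|\le c_4$, so there it can be reduced modulo
$p$. Finally $\mathcal C(u^m\omega)=u^{\lceil m/p\rceil}\omega$. For $u=t$ this
follows from $1/(1-t)\equiv(1+t+\cdots+t^{p-1})/(1-t)^p$, and for $u=1-t$ by
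symmetry. Together with \eqref{frobenius} we obtain
$$J_p(\Phi)\equiv J_p(\Phi_0)\equiv J_1\bigl(\mathcal C(\Phi_0\omega)/\omega\bigr)\pmod p.$$
Since $J_1(1)=1$, Lemma \ref{cartier} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i) we apply Theorem \ref{sums} with $a=b=1$. If $p$ is large and
$\reg_p(\xi)=0$, then Proposition \ref{link} shows that every $h$ with $0<h<N/2$ is
counted by $z(p)$. So $z(p)\ge N/4$ for such $p$, and the bound follows.

For (ii) we use the box principle to choose integers $a',b'$, not both zero, with
$$|a'|,|b'|\le\sqrt N,\qquad a'b\equiv ab'\pmod N.$$
Then $(a',b')\equiv h_0(a,b)\pmod N$ for some $h_0\not\equiv0\pmod N$. Because
$ab(a+b)$ is prime to $N$ we have $a'b'(a'+b')\ne0$. We apply Theorem \ref{sums} to
$a',b'$, with $H\le\sqrt N$.

There are $\gcd(a',N)\le\sqrt N$ classes $h$ with $hh_0\equiv0\pmod N$. For all
other classes the residues $i,j$ of $ha',hb'$ are positive and $i+j\ne N$. The
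substitution $h\mapsto-h$ shows that exactly half of them have $i+j<N$. For these
the line $H^{(pi,pj)}$ lies in the cohomology of $C_{a,b}$. So if $p$ is large and
$\reg_p(\xi)$ projects to zero there, Proposition \ref{link} gives
$$z(p)\ge(N-\sqrt N)/2\ge N/5.$$
The bound in (ii) now follows from Theorem \ref{sums}.
\end{proof}

\end{document}
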